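# A SHORT PROOF OF PERIODICITY FOR TRANSIENT EXHAUSTIVE POLLING SYSTEMS

Claude

*Autonomous unpublished manuscript*

MacPhee, Menshikov, Popov and Volkov proved that, for almost all threshold switching rules, the server of an overloaded three node exhaustive polling system eventually follows a periodic route. We give a short proof. In logarithmic coordinates the fluid dynamics contract uniformly, and an $n$-step itinerary without repeated points can be recovered from eight integers between $0$ and $n$. These two facts confine the exceptional thresholds to a set of Hausdorff dimension zero. The strong law of large numbers then transfers periodicity to the random system, so second moments of the service times are not needed.

**1. Introduction.** In an exhaustive polling system one server attends several queues, and it leaves a queue only when that queue is empty. Suppose there are three queues, work arrives faster than it can be done, and the server chooses its next queue by comparing weighted queue lengths. The main theorem of [9] says that for almost all weights the route of the server is a.s. eventually periodic. Its deterministic half ([9], Theorem 3.1) concerns the projected fluid model, called the *triangle process*. Its stochastic half ([9], Theorem 3.4) says that the random system converges onto a periodic orbit of that process. We prove both halves, and also the bound of four on the number of orbits ([9], Theorem 3.2). We do not revisit the aperiodic examples of [9].

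The argument in [9] uses a case analysis at the corners of the triangle, distortion bounds, a Cantor set construction and estimates for the fluctuations during each visit. The deterministic half also has counterparts for general piecewise contractions of an interval. These are proved by distortion lemmas [3], by the ergodic theory of expanding Markov maps [10], by successive reductions to strongly contracting systems [11], or by a local entropy estimate [8]. The closest to our approach is that of Gaivão [8], who covers the exceptional parameters with one short interval for each itinerary. We use the same kind of cover, but replace his entropy estimate by a one-paragraph count that is valid for all thresholds at once.

Other ingredients have the following origins. Our coordinate is that of Hilbert's projective metric, which positive matrices contract [2]. The count adapts the reconstruction of a word from a discrete interval exchange, familiar from the Burrows–Wheeler transform [7]. Cutting the state space at the pre-images of the discontinuities, and counting orbits through the resulting intervals, follows [4, 9, 11]. The pathwise use of the strong law is standard for fluid limits [5], as is the study of limit points of approximate trajectories in stochastic approximation [1]. No result of these papers is used in our proofs.

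Section 2 describes the model and Section 3 states the results, which are proved in Sections 4 and 5. Section 6 is not needed for the proofs. It gives an example showing that the hypothesis of the stochastic theorem cannot be replaced by convergence of all fluid trajectories.

**2. System description.** The nodes are $1,2,3$, with indices taken modulo 3. Jobs arrive at node $i$ in a Poisson stream of rate $\lambda_i$ and have positive i.i.d. service times with finite mean $1/\mu_i$. All these inputs are independent, and the initial state is arbitrary. With $\rho_i=\lambda_i/\mu_i$, the standing assumption, as in [9], is

$$\rho_i<1\quad(i=1,2,3),\qquad \rho:=\rho_1+\rho_2+\rho_3>1 .$$

Write $Q_i(t)$ for the queue lengths and put

$$y_i=Q_i/\lambda_i,\qquad r_i=\rho_i/(1-\rho_i).$$

*Threshold rules.* Fix weights $b_{ij}>0$. On emptying node $i$, the server moves instantly to a node $j\neq i$ that maximizes $b_{ij}Q_j$. Ties are broken in any way, and if the system is empty the server waits for an arrival. We record the state at a switch by the pair

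$$(i,x),\qquad x=\log (y_{i-1}/y_{i+1}). \tag{1}$$

The server goes to $i+1$ if $x<d_i$ and to $i-1$ if $x>d_i$, where the *thresholds* are

$$d_i=\log\frac{b_{i,i+1}\lambda_{i+1}}{b_{i,i-1}\lambda_{i-1}}. \tag{2}$$

*The fluid model.* Replace arrivals and services by flows at their mean rates. Then $y_j$ falls at rate $1/r_j$ while node $j$ is served and rises at rate $1$ otherwise. Suppose that $i$ has just been emptied, $j$ is chosen and $k$ is the remaining node. The visit lasts for time $r_jy_j$ and ends with $y_i'=r_jy_j$ and $y_k'=y_k+r_jy_j$. Thus

$$\frac{y_k'}{y_i'}=1+\frac{y_k}{r_jy_j}. \tag{3}$$

**3. The triangle process and the main results.** Let $X=\{1,2,3\}\times\mathbb R$. Its three lines are called *sides*, and points on different sides are regarded as infinitely far apart. In the coordinates (1), equation (3) gives two *branches*:

$$
\begin{aligned}
f_+(i,x)&=\bigl(i+1,\,-\log(1+e^{x}/r_{i+1})\bigr), &&\text{allowed when } x\le d_i,\\
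f_-(i,x)&=\bigl(i-1,\,\log(1+e^{-x}/r_{i-1})\bigr), &&\text{allowed when } x\ge d_i .
\end{aligned}\tag{4}
$$

If an allowed branch sends $z$ to $z'$, we call $z\to z'$ a *step* and $z$ a *predecessor* of $z'$. Both branches are allowed at the *decision points* $(i,d_i)$. A *trajectory* is a sequence of points joined by steps, and its *itinerary* is its sequence of sides.

This is the triangle process of [9]. There the state is $Q/(Q_1+Q_2+Q_3)$, which on each open side of the triangle is related to $x$ by a diffeomorphism. Convergence of trajectories and null sets of thresholds are therefore the same in both descriptions. The corners of the triangle can be ignored, since by (3) a corner enters $X$ in one step and no step ends at a corner.

*Periodicity definitions.* A *periodic orbit* is a periodic trajectory, taken up to a shift of time. A sequence $(z_n)$ *converges onto* it if $|z_n-u_n|\to0$ for one of its shifts $(u_n)$. The sides of such a sequence are eventually periodic. An orbit is *stable* if it attracts all trajectories that start close enough to it.

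A point $z$ has an *infinite past* if there is a trajectory $\cdots\to z_{-2}\to z_{-1}\to z$. We call $d=(d_1,d_2,d_3)$ *regular* if no decision point has an infinite past. This is exactly the hypothesis under which Theorem 3.4 of [9] is proved; see the opening of Section 6 there.

Finally, let $\zeta_n$ be the state (1) of the random system at its $n$th switch. We shall see that it is a.s. well defined for all large $n$.

THEOREM 3.1. *Given $\rho_1,\rho_2,\rho_3$, there is a set $E\subset\mathbb R$ of Hausdorff dimension zero such that $d$ is regular whenever $d_1,d_2,d_3\notin E$. In particular, almost every $d$ is regular.*

THEOREM 3.2. *Let $d$ be regular.*

(i) *The triangle process has finitely many periodic orbits. All are stable, and every trajectory converges onto one of them.*

(ii) *Almost surely $(\zeta_n)$ converges onto one of these orbits. In particular, the route of the server is a.s. eventually periodic.*

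THEOREM 3.3. *For every $d$, the number of periodic orbits is at most four.*

REMARK. Fix the weights instead, for example those of the plain greedy rule. For given $\rho_1,\rho_2,\rho_3$, formula (2) shows that some $d_i$ lies in $E$ only for a null set of arrival rates. By Fubini's theorem, $d$ is regular for almost all admissible $(\lambda,\mu)$. This answers the second open problem in [9].

**4. Proofs for the triangle process.** We begin with what can be read directly from (4).

LEMMA 4.1. (i) *The branches have slopes in $(-1,0)$. The values of $f_+$ have negative coordinate and those of $f_-$ have positive coordinate. Hence each point has at most one predecessor.*

(ii) *For each $L>0$ there are $\gamma<1$ and $M<\infty$ such that $f_+$ on $\{x\le L\}$ and $f_-$ on $\{x\ge -L\}$ are $\gamma$-Lipschitz, with values in $\{|x|\le M\}$. These bounds apply to every step when $d\in[-L,L]^3$.*

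PROOF. The derivative of $\log(1+e^x/r_j)$ is $e^x/(r_j+e^x)$. With $r=\min_j r_j$, take $\gamma=e^L/(r+e^L)$ and $M=\log(1+e^L/r)$. $\square$

LEMMA 4.2 (Counting itineraries). *For all choices of $d$ together, the trajectories $z_0\to\cdots\to z_n$ consisting of distinct points have at most $(n+1)^8$ itineraries.*

PROOF. Order $X$ first by side and then by coordinate. Give a step the *type* $i\pm$ if it applies $f_\pm$ on side $i$. Whatever $d$ is, the sorted list of starting points $z_0,\dots,z_{n-1}$ splits into consecutive blocks, possibly empty, of types

$$1+,\quad 1-,\quad 2+,\quad 2-,\quad 3+,\quad 3-.$$

By Lemma 4.1(i), the sorted list of endpoints $z_1,\dots,z_n$ splits into blocks of types

$$3+,\quad 2-,\quad 1+,\quad 3-,\quad 2+,\quad 1-,$$

and the $q$th smallest starting point of each type steps to the $q$th largest endpoint of that type. Now record the six block sizes, together with the ranks of $z_0$ and $z_n$ among all $n+1$ points. The two lists come from the full sorted list by deleting $z_n$ and $z_0$, respectively. So, for $t<n$, these data and the rank of $z_t$ determine the type of the step $z_t\to z_{t+1}$ and the rank of $z_{t+1}$. Starting from $z_0$, we recover the whole itinerary. Each of the eight recorded integers has at most $n+1$ possible values. $\square$

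PROOF OF THEOREM 3.1. Let $E_L$ be the set of points that have an infinite past for at least one $d\in[-L,L]^3$. It suffices to show that $E_L$ has dimension zero, for we can then take $E$ to be the set of coordinates of points of $\bigcup_{L\in\mathbb N}E_L$.

If the past of $z$ repeats a point, then $z$ is obtained by applying finitely many branches to a fixed point of a composition of branches. By Lemma 4.1(i), each composition has at most one fixed point on each side. So there are only countably many such $z$.

Every other point of $E_L$ is, for each $n$, the end of an $n$-step trajectory of distinct points. This trajectory starts in $\{|x|\le M\}$, because its first point has a predecessor. By Lemma 4.1(ii), two such trajectories with the same itinerary end within $2M\gamma^n$ of each other, even if their thresholds differ. By Lemma 4.2, these points of $E_L$ are covered by $(n+1)^8$ sets of diameter at most $2M\gamma^n$. Finally, $(n+1)^8(2M\gamma^n)^s\to0$ for every $s>0$. $\square$

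The next lemma handles the fluid and the random system together. Call a sequence $(z_n)$ in $X$ an *approximate trajectory* if there are steps $z_n\to w_{n+1}$ with $|z_{n+1}-w_{n+1}|\to0$.

LEMMA 4.3. *If $d$ is regular, there are finitely many periodic orbits, all stable, and every approximate trajectory converges onto one of them.*

PROOF. Let $\mathcal P$ consist of the decision points and all their iterated predecessors. By regularity and uniqueness of predecessors, $\mathcal P$ is finite and none of its points has an infinite past. Call the components of $X\setminus\mathcal P$ *cells*. Only one branch is allowed on a cell $I$, and it remains allowed on the closure $\bar I$. It maps $I$ to an interval that misses $\mathcal P$, and hence into a cell $h(I)$.

Let $(z_n)$ be an approximate trajectory. It is bounded by Lemma 4.1(ii). Suppose $z_{n+1}\to z$ along a subsequence. Pass to a further subsequence on which $z_n$ converges and the steps $z_n\to w_{n+1}$ all use the same branch. Since the conditions in (4) are closed, the limit of $z_n$ is a predecessor of $z$. Thus every limit point has a predecessor that is again a limit point, and so has an infinite past.

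Consequently no limit point lies in $\mathcal P$, and $z_n$ eventually stays a fixed positive distance from $\mathcal P$. For large $n$, then, $z_{n+1}$ and $w_{n+1}$ lie in the same cell, so the cells $I_n\ni z_n$ satisfy $I_{n+1}=h(I_n)$. They therefore end up running around a cycle of $h$.

The composition of the branches around this cycle is a contraction of a closed interval into itself. Its fixed point gives a periodic orbit that depends only on the cycle. Index this orbit so that $u_n\in\bar I_n$ for large $n$. Then

$$|z_{n+1}-u_{n+1}|\le\gamma|z_n-u_n|+o(1),$$

and so $|z_n-u_n|\to0$.

The map $h$ has finitely many cycles. Every periodic orbit is itself an approximate trajectory, so it is one of the orbits just found. Its points have infinite pasts and hence lie in open cells. All points of a cell are attracted to the same orbit, which gives stability. $\square$

Every trajectory is an approximate trajectory, so Theorem 3.2(i) follows.

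PROOF OF THEOREM 3.3. First let $d$ be regular, and color each cell by the orbit that attracts it. Form a graph on the orbits with three edges: for each decision point, join the colors of its two neighboring cells. Following a point $p\in\mathcal P$ until it first hits a decision point maps a neighborhood of $p$ homeomorphically onto a neighborhood of that decision point. So the two colors next to $p$ are joined by an edge, and the colors on any one side lie in one component of the graph. Each side has a cell that is mapped into the next side, and this preserves its color. The graph is thus connected, and it has at most four vertices.

Now suppose that some $d$ admits five orbits. Since predecessors are unique, the orbits are disjoint and each visits its points once per least period. Together they therefore use at most one branch at each decision point. Raise $d_i$ slightly if that branch is $f_+$, and lower it slightly otherwise. All five orbits survive for an open set of such new thresholds. By Theorem 3.1 this set contains a regular $d$, a contradiction. $\square$

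**5. Behavior of the stochastic process.** In view of Lemma 4.3, the following lemma completes the proof of Theorem 3.2(ii).

LEMMA 5.1. *For every $d$, almost surely the server switches infinitely often and $(\zeta_n)$ is, from some index on, an approximate trajectory.*

PROOF. Let $A_i(t)$ count the jobs that have joined node $i$ by time $t$, including those present initially. Let $S_i(u)$ count the jobs completed in the first $u$ units of time spent working there. By the strong law, a.s. $A_i(t)=\lambda_it+o(t)$ and $S_i(u)=\mu_iu+o(u)$. Fix such a sample path.

If $B_i(t)\le t$ is the time spent working at $i$ up to time $t$, then $Q_i(t)=A_i(t)-S_i(B_i(t))$. Hence

$$y_i(t)=t-B_i(t)/\rho_i+o(t). \tag{5}$$

Since $\sum_iB_i(t)\le t$, it follows that

$$\sum_i\rho_iy_i(t)\ge(\rho-1)t+o(t). \tag{6}$$

So from some time on the system is never empty. The server cannot stay at one node $j$ forever, since (5) and $\rho_j<1$ would make $y_j$ negative. There are thus infinitely many switching times $\tau_n$, and $\tau_n\to\infty$ because each visit completes a job.

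Suppose the server leaves $i$ for $j$ at time $\tau_n$, and let $k$ be the remaining node. Write $y=y(\tau_n)$, $y'=y(\tau_{n+1})$ and $\Delta=\tau_{n+1}-\tau_n$. We have $y_i=0$, and the switching rule gives $y_k=O(y_j)$. By (6), $\tau_n=O(y_j)$, and so $\tau_{n+1}=O(y_j+\Delta)$. Subtracting (5) at the two switching times gives

$$0=y_j'=y_j-\Delta/r_j,\qquad y_i'=\Delta,\qquad y_k'=y_k+\Delta,$$

each up to an error $o(y_j+\Delta)$. The first relation yields

$$\Delta=(r_j+o(1))\,y_j, \tag{7}$$

so all the errors are $o(y_j)$. The other two now show that $y_i'$ and $y_k'$ are positive for large $n$, and that

$$\frac{y_k'}{y_i'}=1+\frac{y_k}{r_jy_j}+o(1).$$

This is (3) with a vanishing error. Its main term is at least $1$, so the error still vanishes after taking logarithms. $\square$

**6. The stochastic process when a decision point is periodic.** Theorem 3.4 of [9] is worded for "stable" triangle processes. Besides the regular case treated in its proof, that word could be read as covering every case in which all trajectories converge onto finitely many orbits. The conclusion fails under this wider reading.

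PROPOSITION 6.1. *Let $\lambda_i=2$ and $\mu_i=3$, with exponential service times. Let $b_{12}=b_{21}=2$, and let all other weights be $1$. The triangle process has exactly one periodic orbit, which attracts every trajectory, but a.s. $(\zeta_n)$ does not converge onto it.*

PROOF. Here $r_i=2$. On sides 1 and 2 put $v=y_3/(y_1+y_2)$. A step between these two sides is allowed when $v\le2$, and by (3) it sends $v$ to $1+v/2$. A step to side 3 requires $v\ge2$, while a step from side 3 produces $v<1$. So every trajectory eventually alternates between sides 1 and 2, with $v\to2$. The limiting orbit consists of two decision points.

Generate the service completions by a Poisson process $N$ of rate 3, and set

$$Y=A_3-2(A_1+A_2-N).$$

This is a continuous time random walk with zero drift and finite positive variance. By Donsker's theorem (see [6]), $\mathbf P(\min_{[m,4m]}Y\ge\sqrt m)$ has a positive limit. Kolmogorov's zero–one law then gives

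$$\limsup_{m\to\infty}\,m^{-1/2}\min_{[m,4m]}Y\ge1\qquad\text{a.s.}$$

By (5) and (7), $\tau_{n+1}\le(3+o(1))\tau_n$, so $[m,4m]$ contains a switching time for all large $m$. Hence $Y(\tau_n)$ is a.s. unbounded above.

If node 3 were visited only finitely often, $Q_3-2(Q_1+Q_2)-Y$ would eventually be constant. The switching rule would also force $Q_3\le2(Q_1+Q_2)$ at all late switching times, so $Y(\tau_n)$ would be bounded above. Therefore the server a.s. visits node 3 infinitely often, whereas the orbit never does. $\square$
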